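\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\title[A short proof of the estimate on hyperk\"ahler manifolds]{A short proof of the a priori estimate for fully non-linear elliptic equations on compact hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gentili and Vezzoni established a $C^{2,\alpha}$ a priori estimate for concave elliptic equations in the quaternionic Hessian on compact hyperk\"ahler manifolds, in the presence of a $\mathcal C$-subsolution. We give a short proof of their theorem, in which one application of the Alexandrov-Bakelman-Pucci method bounds the solution and its Laplacian at the same time.
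\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a family of elliptic equations modelled on the quaternionic Monge-Amp\`ere equation, which Alesker and Verbitsky \cite{AV} proposed as a hypercomplex counterpart of the Calabi-Yau equation. The model equation was solved by Alesker \cite{Alesker} on compact flat hyperk\"ahler manifolds and by Dinew and Sroka \cite{DS} on all compact hyperk\"ahler manifolds. Its second order estimate was later simplified in \cite{BGV,GVremark}. For general concave equations, the theory of Sz\'ekelyhidi \cite{Sz} was carried over to the flat case by Gentili and Zhang \cite{GZ}, and Gentili and Vezzoni \cite{GV} then removed the flatness assumption. Our purpose is to give a simpler proof of this last result.

\medskip
A Riemannian manifold $(M^{4n},g)$ is {\em hyperk\"ahler} if it carries parallel orthogonal complex structures $I,J,K$ with $IJ=-JI=K$. All manifolds below are connected and have no boundary. Fix a smooth real form $\chi\in\Lambda^{1,1}_IM$ with $\chi(J\cdot,J\cdot)=-\chi$. To $\phi\in C^2(M,\R)$ we attach the form $\chi_\phi$ and the endomorphism $A_\phi$ given by
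\[
\chi_\phi=\chi+\tfrac12\left(\sqrt{-1}\partial\bar\partial\phi-\sqrt{-1}J\partial\bar\partial\phi\right),\qquad g(A_\phi X,Y)=\chi_\phi(X,IY)\,.
\]
Then $A_\phi$ is {\em hyperhermitian}, meaning that it is symmetric and commutes with $I,J,K$. A hyperhermitian endomorphism $A$ acts by real scalars $\lambda_1\geq\dots\geq\lambda_n$ on $n$ mutually orthogonal quaternionic lines, and we write $\lambda(A)=(\lambda_1,\dots,\lambda_n)$. The equation is
\begin{equation}\label{eq_main}
F(A_\phi):=f(\lambda(A_\phi))=h\,,
\end{equation}
where $h\in C^\infty(M,\R)$ and $f$ is a fixed smooth symmetric function subject to the assumptions of \cite{GV,Sz}:
\begin{enumerate}
\item[1.] The domain of $f$ is an open convex symmetric cone $\Gamma\subsetneq\R^n$, with vertex at $0$, which contains $\Gamma_n=(0,\infty)^n$.
\item[2.] $f$ is concave and its partial derivatives $f_i$ are positive.
\item[3.] $\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)<\inf_Mh$.
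\item[4.] $\lim_{s\to\infty}f(s\lambda)>\sigma$ whenever $\lambda\in\Gamma$ and $\sigma<\sup_\Gamma f$.
\end{enumerate}
We call $A$ {\em $\Gamma$-admissible} if $\lambda(A)\in\Gamma$, and we call $\phi$ $\Gamma$-admissible if $A_\phi$ is so at every point. Set $\Gamma^\sigma=\{\lambda\in\Gamma\mid f(\lambda)>\sigma\}$. A function $\underline\phi\in C^2(M,\R)$, not necessarily $\Gamma$-admissible, is a {\em $\mathcal C$-subsolution} of \eqref{eq_main} if the set
$\bigl(\lambda(A_{\underline\phi}(x))+\Gamma_n\bigr)\cap\partial\Gamma^{h(x)}$
is bounded for each $x\in M$.

\begin{teor}[Gentili-Vezzoni \cite{GV}]\label{main}
Let $(M^{4n},I,J,K,g)$ be a compact hyperk\"ahler manifold, let $\chi$, $f$, $h$ be as above, and suppose that \eqref{eq_main} has a $\mathcal C$-subsolution $\underline\phi$. Then every $\Gamma$-admissible solution $\phi$ of \eqref{eq_main} with $\sup_M\phi=0$ satisfies
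\[
\|\phi\|_{C^{2,\alpha}}\leq C\,,
\]
where, for the given operator $F$, the constants $\alpha\in(0,1)$ and $C>0$ depend only on $(M,I,J,K,g)$, $\chi$, $h$ and $\underline\phi$.
\end{teor}

The proof in \cite{GV} reaches the Laplacian bound through three estimates. The first is a $C^0$ estimate by the Alexandrov-Bakelman-Pucci (ABP) method. The second, which is the bulk of the work, bounds the largest eigenvalue of $A_\phi$ in terms of $\|\nabla\phi\|_{C^0}$. The third is a gradient estimate by interpolation. Several new ways of closing the analogous chain of estimates on complex manifolds have been found recently \cite{CL,GS,HZZ}; they go through stability estimates and the equicontinuity of solutions.

Here the three estimates are replaced by one. We observe that, for a small fixed $t>0$, the function
\[
v=\phi-\underline\phi-t\Delta\phi
\]
has bounded Hessian wherever its Hessian is almost non-negative. This is the property of $\phi-\underline\phi$ on which the $C^0$ estimate of B\l ocki \cite{Blocki} and Sz\'ekelyhidi \cite{Sz} rests. Their argument also needs an integral bound, and the extra term does not affect it because $\int_M\Delta\phi=0$. Hence $v$ is bounded from below, which controls both $\phi$ and $\Delta\phi$. We never differentiate an eigenvalue or estimate a third order term, and we need neither a preliminary gradient bound nor the dichotomy of \cite[Proposition 6]{Sz}.

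The ingredients have their own history. Test functions built from $\Delta\phi$ and $\phi$ go back to \cite{Yau}. The closest argument to ours is \cite{GVremark}, which treats the quaternionic Monge-Amp\`ere equation with a linear combination of $\Delta\phi$ and $\phi$ and with the curvature identity \eqref{eq:curv} below, already used in \cite{BGV}. That argument takes the $C^0$ estimate as given, works at a maximum point, and concludes with an inequality specific to the determinant. Passing from the extremum point to the ABP contact set is what allows us to treat every $f$. For equations of complex Monge-Amp\`ere type, the ABP principle was applied to quantities involving derivatives of the solution by Chen and Cheng \cite{ChenCheng} and by Guo, Phong and Tong \cite{GPT}.

\medskip
In section \ref{prel} we record two pointwise consequences of the assumptions.

In section \ref{Laplacian} we prove the $C^0$ and Laplacian estimates. The only analytic tools are the area formula and the Green function of $\Delta$.

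In section \ref{C2alpha} we pass to the $C^{2,\alpha}$ estimate. This step is standard and, as in \cite{GV}, relies on the Evans-Krylov theory of uniformly elliptic equations. Section \ref{finale} concludes the proof.

\section{Preliminaries}\label{prel}

We work with real tensors. Let $\nabla$ be the Levi-Civita connection and let $\Delta=\tr_g\nabla^2$, on functions and on tensors. We identify symmetric $2$-tensors with symmetric endomorphisms and put $\langle A,B\rangle=\tr(AB)$, with the real trace. The orthogonal projection of symmetric endomorphisms onto hyperhermitian ones is
\[
\pi(S)(X,X)=\tfrac14\bigl(S(X,X)+S(IX,IX)+S(JX,JX)+S(KX,KX)\bigr)\,.
\]
It is parallel, and it preserves traces and non-negativity. Since $(g,I)$ is K\"ahler, $2\sqrt{-1}\partial\bar\partial\phi(X,IX)=\nabla^2\phi(X,X)+\nabla^2\phi(IX,IX)$. Therefore
\[
A_\phi=A_0+\pi(\nabla^2\phi)\,,\qquad \tr A_\phi=4\sum_i\lambda_i(A_\phi)=\tr A_0+\Delta\phi\,.
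\]

Write $\one=(1,\dots,1)$. Assumptions 1 and 2 give $\Gamma^\sigma+\overline{\Gamma_n}\subseteq\Gamma^\sigma$ and, by averaging over permutations, $\Gamma\subseteq\Gamma_1:=\{\sum_i\lambda_i>0\}$. By assumption 3, the set $\{\lambda\in\Gamma\mid f(\lambda)\geq\sigma\}$ is closed in $\R^n$ for $\sigma\geq\min_Mh$. We may suppose that \eqref{eq_main} has a $\Gamma$-admissible solution. Then $\max_Mh<\sup_\Gamma f$ because $f_i>0$, and by assumption 4 we can fix $T>0$ with
\[
\tau:=T^{-1}\Bigl(f(T\one)-\max_Mh\Bigr)>0\,.
\]

If $A=\sum_i\lambda_i\Pi_i$ is $\Gamma$-admissible, where the $\Pi_i$ are the projections onto orthogonal quaternionic eigenlines, we set
\[
P_A=\tfrac14\sum_if_i(\lambda)\,\Pi_i\,.
\]
This is a positive definite hyperhermitian endomorphism. The following properties are well known, cf.\ \cite{GZ,Sz}.

\begin{lem}\label{Lem:concave}
Let $A,B$ be $\Gamma$-admissible hyperhermitian endomorphisms. Then
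\begin{enumerate}
\item[(a)] $F(B)\leq F(A)+\langle P_A,B-A\rangle$;
\item[(b)] $Df(\lambda)\cdot\mu\geq0$ for all $\lambda,\mu\in\Gamma$;
\item[(c)] $\tr P_A\geq\tau$ if $F(A)\leq\max_Mh$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $A=\sum_i\lambda_i\Pi_i$ and $B=\sum_j\lambda'_j\Pi'_j$. The matrix $\frac14\langle\Pi_i,\Pi'_j\rangle$ is doubly stochastic. By Birkhoff's theorem, the vector $d$ with entries $d_i=\frac14\langle\Pi_i,B\rangle$ is thus a convex combination of permutations of $\lambda'$. Hence $f(\lambda')\leq f(d)\leq f(\lambda)+Df(\lambda)\cdot(d-\lambda)$, which is the claim.

(b) We have $f(s\mu)\leq f(\lambda)+Df(\lambda)\cdot(s\mu-\lambda)$, and by assumption 4 the left side is bounded from below as $s\to\infty$.

(c) For $\lambda=\lambda(A)$, concavity and (b) give $f(T\one)\leq f(\lambda)+T\sum_if_i(\lambda)=F(A)+T\tr P_A$.
\end{proof}

The subsolution enters only through the next lemma, a form of the usual uniform version of the definition (cf.\ \cite{Sz} and \cite[Lemma 2.1]{GS}).

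\begin{lem}\label{Lem:sub}
There are $\delta,\Lambda>0$ such that, for every $x\in M$ and every hyperhermitian $N\geq0$ on $T_xM$ with $\tr N\geq\Lambda$,
\[
\lambda\bigl(A_{\underline\phi}(x)-2\delta\,\Id+N\bigr)\in\Gamma^{h(x)}\,.
\]
\end{lem}

\begin{proof}
Let $\mu=\lambda(A_{\underline\phi})$, a continuous map $M\to\R^n$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Fix $x$ and $i$. For large $s$ the connected set $\mu(x)+se_i+\Gamma_n$ misses $\partial\Gamma^{h(x)}$, because $\underline\phi$ is a $\mathcal C$-subsolution. It contains all large multiples of $\one$, which lie in $\Gamma^{h(x)}$, so it is contained in $\Gamma^{h(x)}$. Taking closures, $\mu(x)+se_i$ is a point of $\Gamma$ at which $f\geq h(x)$. As $f_i>0$, the condition
\begin{equation}\label{eq:open}
\mu(x)-2\delta\one+re_i\in\Gamma^{h(x)}
\end{equation}
holds for $r=s+1$ and $\delta=0$. This condition is open in $(x,\delta)$, and it persists when $r$ increases or $\delta$ decreases. By compactness, one pair $\delta,r>0$ works for all $x$ and $i$.

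Put $\Lambda=4nr$. By the min-max principle $\lambda(A_{\underline\phi}(x)+N)=\mu(x)+\nu$ with $\nu\in\overline{\Gamma_n}$, and $4\sum_i\nu_i=\tr N\geq\Lambda$. So $\nu_i\geq r$ for some $i$, and \eqref{eq:open} gives the claim.
\end{proof}

From now on $C,C_0,C_1$ denote positive constants which depend only on the data in Theorem \ref{main}. The value of $C$ may change from line to line.

\section{$C^0$ and Laplacian estimates}\label{Laplacian}

\begin{prop}\label{Prop:Lap}
Under the assumptions of Theorem $\ref{main}$, every smooth $\Gamma$-admissible solution of \eqref{eq_main} with $\sup_M\phi=0$ satisfies
\[
\|\phi\|_{C^0}+\|\Delta\phi\|_{C^0}\leq C\,.
\]
\end{prop}

The proof uses two lemmas which do not involve the equation. The first says that the Laplacian commutes with the quaternionic Hessian.

\begin{lem}\label{Lem:comm}
Every smooth function $u$ on a hyperk\"ahler manifold satisfies
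\[
\Delta\,\pi(\nabla^2u)=\pi(\nabla^2\Delta u)\,.
\]
\end{lem}

\begin{proof}
Let $R$ be the curvature tensor and $k(X,Z)=g(R(X,Z)Z,X)$. We have $R(QX,QZ)=R(X,Z)$ for $Q=I,J,K$. Thus the first Bianchi identity gives
\[
k(X,Z)+k(IX,Z)=g(R(X,IX)IZ,Z)\,.
\]
The right side changes sign when $X$ is replaced by $JX$, because $R(JX,IJX)=-R(JX,JIX)=-R(X,IX)$. Hence
\begin{equation}\label{eq:curv}
k(X,Z)+k(IX,Z)+k(JX,Z)+k(KX,Z)=0\,.
\end{equation}
In particular $\mathrm{Ric}=0$, so the vector field $Y=\nabla u$ satisfies $\Delta Y=\nabla\Delta u$. For an orthonormal basis $\{Z_a\}$, the Ricci identity applied twice yields
\[
\nabla_X\Delta Y-(\Delta\nabla Y)(X)=2\sum_aR(X,Z_a)\nabla_{Z_a}Y+\sum_a(\nabla_{Z_a}R)(X,Z_a)Y-\nabla_{\mathrm{Ric}(X)}Y\,.
\]
The last two terms vanish, by $\mathrm{Ric}=0$ and the second Bianchi identity. Choosing the $Z_a$ to be eigenvectors of $\nabla^2u=\nabla Y$, with eigenvalues $s_a$, we get
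\[
(\nabla^2\Delta u-\Delta\nabla^2u)(X,X)=2\sum_as_a\,k(X,Z_a)\,.
\]
By \eqref{eq:curv} this tensor is annihilated by $\pi$, and $\pi$ commutes with $\Delta$.
\end{proof}

The second lemma is the ABP argument of \cite{Blocki,Sz}, stated for an arbitrary function.

\begin{lem}\label{Lem:ABP}
Let $(M,g)$ be a compact Riemannian manifold and let $\delta,\Lambda>0$. Suppose that $v\in C^2(M,\R)$ satisfies, at every point,
\begin{equation}\label{eq:pinch}
\nabla^2v\geq-\delta\,\Id\quad\Longrightarrow\quad\nabla^2v\leq\Lambda\,\Id\,.
\end{equation}
Then $\Vol\{v\leq\min_Mv+1\}\geq c$, where $c>0$ depends only on $(M,g)$, $\delta$ and $\Lambda$.
\end{lem}

\begin{proof}
Take normal coordinates $y$ centered at a minimum point of $v$, rescaled by a fixed factor so that they are defined on the closed unit ball $\overline{B_1}$. The metric, its inverse and its Christoffel symbols are bounded in terms of $(M,g)$ only. Write $D$ for coordinate derivatives. For $\epsilon\in(0,1)$ let
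\[
\Sigma=\left\{y\in B_1\mid v(y)\leq v(0)+1\,,\ |Dv(y)|\leq3\epsilon\,,\ D^2v(y)\geq-2\epsilon\,\Id\right\}.
\]
If $|p|<\epsilon$, the function $v(y)+\epsilon|y|^2-p\cdot y$ is larger on $\partial B_1$ than at $0$, so it attains its minimum at an interior point $y$. There $Dv(y)+2\epsilon y=p$ and $y\in\Sigma$. Thus the image of $\Sigma$ under $y\mapsto Dv(y)+2\epsilon y$ contains $B_\epsilon$, and the area formula gives
\[
|B_\epsilon|\leq\int_\Sigma\det(D^2v+2\epsilon\,\Id)\,dy\,.
\]
On $\Sigma$ the components of $\nabla^2v$ and $D^2v$ differ by $O(\epsilon)$. We can therefore fix $\epsilon$, in terms of $(M,g)$ and $\delta$, so that $\nabla^2v\geq-\delta\,\Id$ on $\Sigma$. By \eqref{eq:pinch} the integrand is then bounded in terms of $(M,g)$, $\delta$ and $\Lambda$, and the lower bound for the volume of $\Sigma$ follows.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{Prop:Lap}$]
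Fix $x\in M$ and put $P=P_{A_\phi(x)}$. Let $\gamma$ be a geodesic with $\gamma(0)=x$, and let $A(s)$ be the parallel transport of $A_\phi(\gamma(s))$ back to $x$. It is hyperhermitian and $F(A(s))=h(\gamma(s))$. By Lemma \ref{Lem:concave}(a), the function $\langle P,A(s)\rangle-h(\gamma(s))$ has a minimum at $s=0$. Summing its second derivatives over an orthonormal basis of directions, we find $\langle P,\Delta A_\phi\rangle\geq\Delta h$ at $x$. Lemmas \ref{Lem:comm} and \ref{Lem:concave}(c) turn this into
\begin{equation}\label{eq:LDelta}
\langle P,\pi(\nabla^2\Delta\phi)\rangle\geq\Delta h-\langle P,\Delta A_0\rangle\geq-C_0\tr P\,,
\end{equation}
where $C_0=1+\tau^{-1}\|\Delta h\|_{C^0}+\|\Delta A_0\|_{C^0}$.

\medskip
Take $\delta,\Lambda$ from Lemma \ref{Lem:sub} and define
\[
v=\phi-\underline\phi-t\Delta\phi\,,\qquad t=\delta/C_0\,.
\]
We claim that $v$ satisfies \eqref{eq:pinch}. Suppose that $S:=\nabla^2v+\delta\,\Id\geq0$ at $x$, and consider there
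\[
B:=A_{\underline\phi}-2\delta\,\Id+\pi(S)=A_\phi-t\,\pi(\nabla^2\Delta\phi)-\delta\,\Id\,.
\]
By \eqref{eq:LDelta},
\[
\langle P,B-A_\phi\rangle\leq(tC_0-\delta)\tr P=0\,.
\]
So Lemma \ref{Lem:concave}(a) rules out $\lambda(B)\in\Gamma^{h(x)}$. Since $\pi(S)\geq0$, Lemma \ref{Lem:sub} forces $\tr S=\tr\pi(S)<\Lambda$. As $S\geq0$, we get $\nabla^2v\leq S\leq\Lambda\,\Id$, which proves the claim.

\medskip
Since $\Gamma\subseteq\Gamma_1$, we have $\Delta\phi>-\tr A_0\geq-C$. Together with $\phi\leq0$, this gives $v\leq C_1$. Let $\mathcal G$ be the Green function of $-\Delta$, normalized to be non-negative. At a point $x_1$ where $\phi(x_1)=0$, Green's formula reads
\[
\frac1{\Vol(M)}\int_M\phi=\int_M\mathcal G(x_1,\cdot)\,\Delta\phi\geq-C\,.
\]
Hence $\int_Mv=\int_M(\phi-\underline\phi)\geq-C$, and Lemma \ref{Lem:ABP} yields
\[
c\,\Bigl(C_1-\min_Mv-1\Bigr)\leq\int_M(C_1-v)\leq C\,.
\]
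Thus $v\geq-C$, that is, $(-\phi)+t\Delta\phi\leq C$. Both summands are bounded from below, so both are bounded.
\end{proof}

\section{$C^{2,\alpha}$ estimate}\label{C2alpha}

\begin{prop}\label{Prop:C2a}
Let $\phi$ be a smooth $\Gamma$-admissible solution of \eqref{eq_main} such that $\|\phi\|_{C^0}+\|\Delta\phi\|_{C^0}\leq C$. Then $\|\phi\|_{C^{2,\alpha}}\leq C'$, where $\alpha\in(0,1)$ and $C'$ depend only on the data and on $C$.
\end{prop}

Following an idea of Wang \cite{Wang} and of Tosatti, Wang, Weinkove and Yang \cite{TWWY}, we rewrite \eqref{eq_main} as a uniformly elliptic equation in the real Hessian. We then use the classical estimate of Evans, Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC} in the following form.

\begin{teor}\label{EK}
Let $B_1\subset\R^m$ be the unit ball and let $\theta,L>0$. Let $G\colon\mathrm{Sym}(m)\times B_1\to\R$ be concave in its first argument, with $|G(0,y)|\leq L$ and
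\begin{gather*}
\theta\tr N\leq G(S+N,y)-G(S,y)\leq\theta^{-1}\tr N\,,\\
|G(S,y)-G(S,y')|\leq L(1+|S|)\,|y-y'|^{1/2}
\end{gather*}
for all $S,y,y'$ and all $N\geq0$. Then every bounded solution $u\in C^2(B_1)$ of $G(D^2u,y)=0$ satisfies $\|u\|_{C^{2,\alpha}(B_{1/2})}\leq L'(1+\|u\|_{C^0(B_1)})$, where $\alpha\in(0,1)$ and $L'$ depend only on $m,\theta,L$.
\end{teor}

\begin{proof}[Proof of Proposition $\ref{Prop:C2a}$]
If $\Gamma$ is the half-space $\Gamma_1$, Lemma \ref{Lem:concave}(b) forces $f_1=\dots=f_n$. Then $f(\lambda)=\psi(\sum_i\lambda_i)$ with $\psi'>0$, the equation reads $\Delta\phi=4\psi^{-1}(h)-\tr A_0$, and the Schauder estimates apply.

Otherwise, separate the cone $\Gamma$ from a point of $\Gamma_1\setminus\Gamma$. This gives $a\in\R^n$, not a multiple of $\one$, with $a\cdot\lambda>0$ on $\Gamma$. By symmetry we may assume that $a_1$ is the smallest entry of $a$. Let $b>a_1$ be the mean of the other entries. Averaging over the permutations which fix the first index, we obtain
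\[
(b-a_1)\lambda_1<b\sum_i\lambda_i\qquad\text{on }\Gamma\,.
\]
Since $0<\tr A_\phi\leq C$, this bounds the largest eigenvalue of $A_\phi$, and hence all of them. So $\lambda(A_\phi)$ takes values in
\[
\mathcal K=\Bigl\{\lambda\in\Gamma\mid f(\lambda)\geq\min_Mh\,,\ |\lambda|\leq C\Bigr\}\,,
\]
which is a compact subset of $\Gamma$.

For a real symmetric endomorphism $S$ of $\mathbb H^n=\R^{4n}$ define
\[
\hat F(S)=\inf\bigl\{F(A)+\langle P_A,S-A\rangle\mid A\text{ hyperhermitian},\ \lambda(A)\in\mathcal K\bigr\}\,.
\]
The eigenvalues of these $P_A$ lie in a fixed compact subset of $(0,\infty)$, so $\hat F$ is concave, Lipschitz and uniformly elliptic on all of $\mathrm{Sym}(4n)$. Moreover $\langle P_A,S\rangle=\langle P_A,\pi(S)\rangle$, so Lemma \ref{Lem:concave}(a) shows that $\hat F(S)=F(\pi(S))$ whenever $\lambda(\pi(S))\in\mathcal K$.

Choose finitely many closed coordinate balls $\overline{B_1}$ such that the balls $B_{1/2}$ cover $M$. On each of them fix a smooth orthonormal frame $(Z_i,IZ_i,JZ_i,KZ_i)_{i=1}^n$, and let $E(y)$ be the invertible matrix whose columns are the components of these vectors. In this frame $A_0+\nabla^2\phi$ has matrix $E^\top D^2\phi\,E+W$, where $W(y)$ is an affine function of $D\phi(y)$ with fixed smooth coefficients. Hence $\phi$ solves $G(D^2\phi,y)=0$, where
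\[
G(S,y)=\hat F\bigl(E(y)^\top S\,E(y)+W(y)\bigr)-h(y)\,.
\]
The $L^p$ estimate for $\Delta$ \cite[Theorem 9.11]{GT} bounds $\phi$ in $W^{2,8n}\subset C^{1,1/2}$, so the matrix $W(y)$ is bounded in $C^{0,1/2}$. Thus $G$ satisfies the hypotheses of Theorem \ref{EK} with controlled constants, and the estimate follows.
\end{proof}

\section{Proof of the main result}\label{finale}

\begin{proof}[Proof of Theorem $\ref{main}$]
Since $f$ is smooth and symmetric, $F$ is smooth. The linearization of \eqref{eq_main} at a $\Gamma$-admissible function $\phi$ is $u\mapsto\langle P_{A_\phi},\nabla^2u\rangle$, which is elliptic. A $C^2$ solution of a smooth elliptic equation is smooth \cite[Lemma 17.16]{GT}, so Proposition \ref{Prop:Lap} applies to $\phi$ and bounds $\|\phi\|_{C^0}+\|\Delta\phi\|_{C^0}$. Proposition \ref{Prop:C2a} then gives $\|\phi\|_{C^{2,\alpha}}\leq C$.

Besides $(M,I,J,K,g)$ and $(f,\Gamma)$, the constants involve only $\|\chi\|_{C^2}$, $\|h\|_{C^2}$, $\min_Mh$, $\max_Mh$, $\|\underline\phi\|_{C^0}$ and the numbers $\delta,\Lambda$ of Lemma \ref{Lem:sub}.
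\end{proof}

\end{document}
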